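# Persuading Strategic Voters: Whispering Is Undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

*Can one compute how much a sender gains by privately informing voters who react to one another?* Castiglioni, Celli and Gatti gave polynomial-time algorithms for private signaling in elections without externalities. We allow externalities and evaluate a signaling scheme at the equilibrium that is worst for the sender. The problem then becomes undecidable. For every fixed $\eta\in(0,1)$, no algorithm distinguishes elections in which the sender's guaranteed winning probability is $1$ from those in which it is at most $\eta$. This holds with two states of nature, two candidates and simple majority. It also holds with two states and two voters. Hence the value of information design under adversarial equilibrium selection cannot be computed, even approximately, and no computable bound on the number of signals can replace the revelation principle. We also give a finite election in which a continuum of signals guarantees victory, while countably many signals guarantee at most $\eta$. With public signals, the guaranteed value is always computable.

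## 1 Introduction

A voter's choice often depends on how she expects others to vote. A private message then affects her in two ways: it tells her about the candidates, and it tells her what others may have heard. The same messages can support several equilibria, and whoever sends them cannot usually choose among those equilibria. This leads to our question: *what winning probability can a sender guarantee through private signals, and can it be computed?*

Castiglioni, Celli and Gatti (2020) studied elections in the Bayesian persuasion framework of Kamenica and Gentzkow (2011). They showed that optimal private signals can be found in polynomial time under $k$-voting and plurality rules, whereas optimal public signals are NP-hard to approximate. Their voters have no externalities, an assumption they adopt partly to avoid equilibrium selection.

If externalities are allowed and the sender selects the equilibrium, the problem is a finite linear program. If she must succeed in every equilibrium, solutions are known for special classes of games. We show that there is no computable solution in general.

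**Original contributions.** We prove that it is undecidable whether the guaranteed value of private signaling is $1$ or at most $\eta$. We do so for two voters (Theorem 6) and for two candidates (Theorem 7), in both cases with two equally likely states and simple majority. It follows that the number of signals needed to guarantee even a small fraction of the optimum exceeds every computable bound (Corollary 8). The construction also separates countable from uncountable signal spaces (Corollary 9). Public signaling remains computable (Theorem 10), so the comparison between private and public signals is reversed.

The reduction builds an election in which the sender succeeds only if the voters' beliefs about one another encode a finite group with prescribed properties. The difficulty is that voters with finitely many ballots can check those beliefs only on average and to a fixed precision, while the group may be arbitrarily large. Our main tool is a rounding lemma for approximate common knowledge whose error does not depend on the number of signals (Lemma 3).

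## 2 Related Works

Arieli and Babichenko (2019) and Dughmi and Xu (2017) study persuasion without externalities. Alonso and Câmara (2016) and Chan et al. (2019) study the persuasion of voters. With externalities and sender-preferred equilibria, the attainable outcomes are the Bayes correlated equilibria of Bergemann and Morris (2016).

The closest works concern adversarial selection. Mathevet, Perego and Taneva (2020) formulate the problem in terms of belief hierarchies. Morris, Oyama and Takahashi (2024) solve it for binary-action supermodular games with a dominance state, using finitely many linear inequalities. Theorem 7 shows that no effective characterization covers all binary-action games.

Earlier negative results concern decidable problems. They cover public signaling in zero-sum games (Bhaskar et al. 2016), adversarial approximate best responses (Yang and Zhang 2024), and joint deviations (Shaki, Gan and Kraus 2024). The last two works also show failures of the revelation principle. We know of no earlier undecidability result for our problem.

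We borrow several ideas:

- Eliciting higher-order expectations through a game follows Dekel, Fudenberg and Morris (2006).
- Our test uses the self-correction of linear functions (Blum, Luby and Rubinfeld 1993) and its Fourier analysis (Bellare et al. 1996).
- Lemma 2 adapts an idea of Kun and Thom (2019), who obtain a finite group from well-separated clusters of approximate symmetries. Corollary 9 parallels their group actions that finite graphs cannot approximate.
- Lemma 3 uses a maximal lottery (Fishburn 1984) over partitions. Kitaev (2024) studies a related rounding problem for almost idempotent quantum channels, in a worst-case norm.

## 3 Model

An *election* has finite sets $R$ of voters, $C=\{c_0,c_1,\dots\}$ of candidates and $\Theta$ of states. It also has a rational prior $\mu$ and utilities $u_r:C^R\times\Theta\to\mathbb Q$. The sender wins if more than half of the voters choose $c_0$. This is a $k$-voting rule, and with two voters or two candidates it coincides with strict plurality.

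A *private signaling scheme* is a map $\phi:\Theta\to\Delta(\times_r S_r)$, where the sender chooses the finite or countable sets $S_r$. The scheme is commonly known, and voter $r$ observes only $s_r$. An *equilibrium* is a profile of maps $S_r\to\Delta(C)$ in which every voter best responds at every signal of positive probability. Let $W(\phi)$ be the infimum, over equilibria, of the probability that the sender wins. The *guaranteed value* is
$$V=\sup_\phi W(\phi).$$

**Example 1.** There are two voters, two candidates and two equally likely states. Voting for $c_1$ pays $0$. Voting for $c_0$ pays $1$ in state $1$ and $-2$ in state $0$, plus $3$ if the other voter also chooses $c_0$.

Suppose the sender reveals the state to voter 1 only. In state $1$, voter 1 chooses $c_0$. Voter 2 therefore expects at least $-1/2+3/2$ from $c_0$, and chooses it. Then voter 1 chooses $c_0$ in state $0$ as well, so $W(\phi)=1$. The corresponding direct scheme always recommends $c_0$. It conveys no information and has an equilibrium in which both voters choose $c_1$. Thus recommendations alone can guarantee $0$ where other signals guarantee $1$.

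We reduce from a problem about groups. Let $G=\langle A\mid \mathrm{Rel}\rangle$ be a finite presentation. We take $A$ closed under formal inverses, with every word $aa^{-1}$ in $\mathrm{Rel}$. A word $w$ over $A$ *survives* if its image in some finite quotient of $G$ is not the identity. Otherwise it *dies*.

**Fact** (Slobodskoi 1981; in this form, Bridson and Wilton 2015, Theorem 2.1). *There is a finite presentation for which no algorithm decides whether a given word survives.*

From now on, fix any finite presentation and any word $w$, and let $\Theta=\{0,1\}$. Unless stated otherwise, constants in $O(\cdot)$ are computable from the presentation and $w$. They never depend on the signaling scheme.

## 4 A Test for Information Structures

In this section we define a test on two-player information structures that can be passed exactly when $w$ survives.

A *structure* is a distribution on $\Theta\times S_1\times S_2$, with countable signal sets and any prior. Let $T$ be the disjoint union of the two players' signals of positive probability. Write $p(t'\mid t)$ for the belief at $t$ about the other player's signal.

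A *role assignment* is a map $\iota:T\to\{0,\dots,n\}$, where $n=2|A|+10$. We single out distinct *working roles* in $\{1,\dots,n-1\}\setminus\{n/2\}$. They are named pt, out, left, right, pair, judge, mark, and $a$ for each $a\in A$. Put $L=n(|A|+5)$. For a working role $i$ and a bounded $f:T\to\mathbb R$, define
$$K_if(t)=L\sum_{t':\,\iota(t')=i}p(t'\mid t)f(t').$$

A *tag* is a function $g:T\to[-1,1]$. Tags will later be chosen by the equilibrium, so the sender must pass the test for all of them.

A *term* is built from rational constants and expressions $K_{\rm pt}g$, with $g$ a tag variable, using sums, products, absolute values and the operators $K_i$. Minima, maxima and the truncation $\operatorname{clip}$ to $[-1,1]$ can be written this way. By induction, every term is bounded and is Lipschitz in its tags for the supremum norm. Both constants are computable from the term.

Define the terms
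$$
\begin{aligned}
Qg&=K_{\rm out}K_{\rm pair}\big[(K_{\rm left}K_{\rm pt}g)(K_{\rm right}K_{\rm pt}g)\big], & Dg&=\operatorname{clip}(2Qg),\\
U_ag&=\operatorname{clip}(K_{\rm out}K_aK_{\rm left}K_{\rm pt}Dg), & g_0&=\operatorname{clip}(2K_{\rm mark}1-1).
\end{aligned}
$$
For a word $u=a_1\cdots a_j$, let $U_u=U_{a_1}\circ\dots\circ U_{a_j}$. In the intended structure, $Q$ is self-convolution on a Boolean cube, $D$ decodes a tag to a character, and $U_a$ permutes the characters.

For a finite measure $\rho$ on $T$, write $\rho(f)=\int f\,d\rho$ and set
$$N(g)=\rho\big((Qg)^2\big),\qquad d(g,h)=\rho\big(|Dg-Dh|\big).$$
The function $d$ is a pseudometric. The algebraic part of the test is
$$\Psi_\rho(g,h)=\big(\min\{N(g),N(h)\}-\tfrac34\big)_+\,\Xi(g,h)+|1-N(g_0)|+|1-d(U_wg_0,g_0)|,$$
where
$$
\begin{aligned}
\Xi(g,h)={}&\min\{d(g,h),|1-d(g,h)|\}+\sum_{u\in \mathrm{Rel}}d(U_ug,g)\\
&+\sum_{a\in A}\Big(|1-N(U_ag)|+|d(U_ag,U_ah)-d(g,h)|\Big).
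\end{aligned}
$$

Each signal $t$ defines a measure $\rho_t$ by $\rho_t(f)=K_{\rm pt}f(t)$. The map $t\mapsto\Psi_{\rho_t}(g,h)$ is a term. Let $\ell$ be the depth to which operators are nested in it, let $K$ be the sum of the $K_i$ over working roles, and define a measure $\nu_t$ by
$$\nu_t(f)=\sum_{j=0}^{\ell}K^jK_{\rm pt}f(t).$$
Then $\rho_t\le\nu_t$ and $\nu_t(T)=O(1)$. Induction on depth shows that every term $f$ occurring in $\Psi_{\rho_t}$ satisfies
$$|f(g,h)(t)-f(g',h')(t)|=O\big(\nu_t\{(g,h)\ne(g',h')\}\big).\tag{1}$$

The full test is
$$\Phi(g,h)(t)=\Psi_{\rho_t}(g,h)+|1-\rho_t(1)|+\nu_t\Big(\big(K_{\rm judge}K_{\rm pt}g-\rho_t(g)\big)^2\Big).$$
It is nonnegative, and expanding the square shows that it is a term. Its last summand asks that the signals which influence $t$ agree with $t$ about the average of $g$.

**Lemma 1.** *Suppose $w$ survives. For every integer $Z\ge1$ there are a finite structure with uniform prior and a role assignment such that:*

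1. *every signal of role $i$ assigns probability $i/n$ to $\theta=1$;*
2. *$\Phi(g,h)=0$ at every signal of role judge, for all tags $g,h$;*
3. *each player has a signal* main *of role $n/2$, at which she assigns probability $1/(Z+1)$ to a judge and the rest to the other player's* main. *Both players receive* main *with probability $1-O(1/Z)$.*

*Proof.* Let $H$ be a finite quotient of $G$ in which $w\neq1$, and let $X=\{\pm1\}^H$. For $x\in X$, define $x^a$ by $(x^a)_e=x_{ae}$ for $e\in H$. We build a weighted bipartite graph whose vertices are signals.

Each of the roles pt, out, left, right and $a\in A$ has one vertex of size $1/|X|$ for each $x\in X$. The role pair has one vertex of size $1/|X|^2$ for each $(y,z)\in X^2$. The roles judge and mark each have one vertex of size $1$. The edges are:

- from pt$(x)$ to out$(x)$, left$(x)$, right$(x)$ and judge, and also to mark if $x_1=1$, each of weight $1/|X|$;
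- from $a(x)$ to out$(x)$ and left$(x^a)$, each of weight $1/|X|$;
- from pair$(y,z)$ to left$(y)$, right$(z)$ and out$(yz)$, each of weight $1/|X|^2$.

Give the roles pt, pair and $a\in A$ to player 1 and the others to player 2. Add a disjoint copy with the players exchanged. Give each player a vertex *main*, joined with weight $1$ to the other player's judge. Join the two main vertices with weight $Z$. Split the weight of every edge so far equally between the two states.

For each state $\theta$, give each player a padding vertex of role $n\theta$ whose edges occur only in that state. A vertex of working role $i$ and size $\sigma$ currently has total weight $y\le L\sigma/n$. Join it to the other player's padding vertices for states $1$ and $0$, with the nonnegative weights
$$\tfrac in L\sigma-\tfrac y2\qquad\text{and}\qquad\big(1-\tfrac in\big)L\sigma-\tfrac y2 .$$
Its total weight is now $L\sigma$. Finally, add an edge between two padding vertices to make the states equally likely, and normalize. The weight outside the main edge is $O(1)$, so claims 1 and 3 hold.

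For claim 2, fix one of the two copies. Paths through working roles do not leave it. View a tag as a function on $X$ through the pt vertices. At pt$(x)$ we have
$$Qg(x)=\mathbb E_y\,g(y)g(xy),\qquad U_ag(x)=Dg(x^a),\qquad g_0(x)=x_1,\qquad K_{\rm judge}K_{\rm pt}g=\mathbb E g.$$
At the judge, $\rho_t$ is uniform on $X$. Hence the last two summands of $\Phi$ vanish.

Let $\chi_I(x)=\prod_{e\in I}x_e$ for $I\subseteq H$. Then $Qg=\sum_I\hat g(I)^2\chi_I$ and $N(g)=\sum_I\hat g(I)^4$, while $\sum_I\hat g(I)^2\le1$. If $N(g)>3/4$, some $I$ has $\hat g(I)^2>3/4$. For this $I$ we get $\chi_I\cdot Qg\ge1/2$ everywhere. Therefore $Dg=\chi_I$ and $U_ag=\chi_{aI}$.

Characters have $N=1$, and distinct characters are at distance $1$. Thus $\Xi(g,h)=0$ whenever $N(g),N(h)>3/4$. Finally, $g_0=\chi_{\{1\}}$ and $U_wg_0=\chi_{\{w\}}$ are distinct characters. So $\Psi_{\rho_t}(g,h)=0$. ∎

For the converse, we first show that any single measure fails the test.

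**Lemma 2.** *Suppose $w$ dies. For every structure, role assignment and finite measure $\rho$ on $T$, there are tags $g,h$ with $\Psi_\rho(g,h)\ge1/100$.*

*Proof.* Suppose not, and let $\mathcal C=\{g:N(g)\ge0.85\}$. Then $\Xi(g,h)<0.1$ for all $g,h\in\mathcal C$. In particular, every distance in $\mathcal C$ is below $0.1$ or above $0.9$. By the triangle inequality, $d<0.1$ is an equivalence relation on $\mathcal C$. It has finitely many classes, because $T$ is countable and so $[-1,1]^T$ is totally bounded in $L^1(\rho)$.

The bound on $\Xi$ also shows that each $U_a$ maps $\mathcal C$ into itself and respects the equivalence, and that each relator fixes every class. So $G$ acts on the finite set of classes. Moreover, $g_0\in\mathcal C$ and $d(U_wg_0,g_0)>0.99$. Hence $w$ acts nontrivially, a contradiction. ∎

Lemma 2 gives different tags for different signals. We need one pair of tags that defeats many signals at once, although their beliefs may overlap arbitrarily. The following lemma separates them. Its proof is in the Supplementary Material.

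**Lemma 3.** *Let $(\Omega,\lambda)$ be a countable probability space and $Y$ a countable set. For each $\omega\in\Omega$, let $\rho_\omega\le\nu_\omega$ be measures on $Y$ of mass at most $B$. Call $F:\Omega\to[-B,B]$ $\delta$-known if some $F':Y\to\mathbb R$ satisfies*
$$\mathbb E_\omega\,\nu_\omega\big(|F'-F(\omega)|\big)\le\delta .$$
*Suppose that $0<\delta<1/2$, that $\mathbb E|1-\rho_\omega(Y)|\le\delta$, and that $\omega\mapsto\rho_\omega(g)$ is $\delta$-known for every $g:Y\to[-1,1]$. Then there are labelings $\alpha:\Omega\to\mathbb N$ and $\beta:Y\to\mathbb N$ such that:*

1. *$\mathbb E_\omega\,\nu_\omega\{\beta\neq\alpha(\omega)\}=O(\delta)$;*
2. *$\mathbb E\big|F-\mathbb E[F\mid\alpha]\big|=O(\delta^{1/6})$ for every $\delta$-known $F$.*

*The constants depend only on $B$, and are computable.*

**Lemma 4.** *One can compute a rational $\varepsilon>0$ from the presentation and $w$ with the following property. If $w$ dies, then for every structure, role assignment and finite measure $\lambda$ on $T$ there are tags $g,h$ with*
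$$\lambda\{\Phi(g,h)\ge\varepsilon\}\ge\varepsilon\,\lambda(T).$$

*Proof.* We may assume $\lambda(T)=1$. Since $\Phi$ is bounded, it suffices to find a computable $\delta>0$ such that $\mathbb E_\lambda\Phi(g,h)>\delta^2$ for some $g,h$.

Suppose instead that $\mathbb E_\lambda\Phi(g,h)\le\delta^2$ for all tags. By Cauchy–Schwarz, $t\mapsto\rho_t(g)$ is $O(\delta)$-known, with $F'=K_{\rm judge}K_{\rm pt}g$. Also $\mathbb E|1-\rho_t(T)|\le\delta^2$. Apply Lemma 3 with $\Omega=Y=T$.

For each label $c$ of positive probability, let $\rho^c=\mathbb E[\rho_t\mid\alpha(t)=c]$. Lemma 2 gives tags with $\Psi_{\rho^c}(g^c,h^c)\ge1/100$. Define $(g,h)$ to equal $(g^c,h^c)$ on $\{\beta=c\}$, and to be zero on the remaining labels.

The quantity $\Psi_\rho(g,h)$ is an $O(1)$-Lipschitz function of finitely many integrals $\rho(f(g,h))$ of terms. For each such $f$, and with $c=\alpha(t)$, consider
$$\rho_t\big(f(g,h)\big),\qquad \rho^c\big(f(g,h)\big),\qquad \rho^c\big(f(g^c,h^c)\big).$$
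The first two differ by $O(\delta^{1/6})$ on average. This is part 2 of Lemma 3, since $f(g,h)$ is an $O(1)$ multiple of a tag. The last two differ by $O(\delta)$ on average, by inequality (1) for $K_{\rm pt}f$ and part 1 of Lemma 3. Therefore
$$\mathbb E_\lambda\Phi(g,h)\ge\tfrac1{100}-O(\delta^{1/6}).$$
This exceeds $\delta^2$ for a small computable $\delta$, a contradiction. ∎

## 5 Private Signaling with Two Voters

We now make the voters carry out the test.

A *questionnaire* is a finite ordered list of bits, and an *answer* $c$ gives a value to each bit. Some bits are *free*. Every other bit $b$ has a rational *gain* $\gamma_b(\theta,c')$, which depends only on the state and on earlier bits of the other player's answer $c'$.

Given a structure, a *profile* assigns a distribution over answers to each signal. Let $\Gamma_b(t)$ be the expected gain of bit $b$ at signal $t$. A profile is *$\tau$-truthful* if $b=1$ surely whenever $\Gamma_b(t)>\tau$, and $b=0$ surely whenever $\Gamma_b(t)<-\tau$.

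Suppose we fix the free bits at every signal and an *offset* $o_b$ for each other bit. Setting $b=1$ exactly when $\Gamma_b(t)>o_b$, one bit after another, defines a pure profile. We call it the *threshold profile*.

**Lemma 5.** *Given a rational $\eta>0$, one can compute an integer $Z_0$, a questionnaire and an answer $c^*$ as follows. The questionnaire begins with role bits, continues with the free bits, and ends with a verdict bit. The verdict of $c^*$ is $1$.*

*(a) If $w$ survives, then for each integer $Z\ge Z_0$ there is a finite structure with uniform prior such that, in every $\frac1{2Z}$-truthful profile, both answers agree with $c^*$ on all non-free bits with probability at least $1-Z_0/Z$.*

*(b) Suppose $w$ dies, and restrict offsets to $[0,\frac1{2Z_0}]$. For every structure and all offsets of the role bits, there is a choice of the free bits such that, for all remaining offsets, player 1's verdict in the threshold profile is $1$ with probability at most $\eta$.*

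*Proof.* Take $\varepsilon$ from Lemma 4 and $m$ with $2(1-\varepsilon)^m\le\eta$. Let $\Phi_j=\Phi(g_j,h_j)$ for $j\le m$, in distinct variables. Let the integer $M$ bound all their subterms, and let $k$ be a large integer. The bits are the following, in order.

1. **Role bits.** For $j\le n$ there is a bit with gain $\theta-(j-\frac12)/n$. The role of an answer is the number of these bits equal to $1$.
2. **Free bits.** Each variable $g$ has $2k$ free bits. Its value in an answer is $\tilde g=-1+(\text{number of ones})/k$.
3. **Report bits.** Take the subterms $e=K_if$ of the $\Phi_j$, inner ones first. For each odd multiple $s$ of $\frac1{2k}$ in $[-M,M]$ there is a bit with gain
$$L\cdot\mathbf 1[c'\text{ has role }i]\cdot\tilde f(c')-s.$$
The value of $e$ in an answer is $\tilde e=-M+(\text{number of ones})/k$. The values of sums, products and absolute values are computed from those of their arguments.
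4. **Verdict.** Say that $c'$ *passes* if $\tilde\Phi_j(c')<\varepsilon/2$ for all $j$. The gain is $1$ if $c'$ has role judge and passes, $-1$ if it has role judge and does not pass, and $0$ otherwise.

Consider a $\frac1{4k}$-truthful profile in which each signal has a deterministic role. For each variable $g$, let $g(t)$ be the mean of $\tilde g$ at $t$. The value $\tilde e$ is surely within $1/k$ of the conditional mean of $L\mathbf 1[c'\text{ has role }i]\tilde f(c')$, truncated to $[-M,M]$. Variables occur only directly under $K_{\rm pt}$, so only their means matter. By induction on terms,
$$|\tilde\Phi_j-\Phi_j(t)|=O(1/k)\quad\text{surely at every signal }t.\tag{2}$$
Rounding the tags to multiples of $1/k$ also changes $\Phi_j$ by $O(1/k)$. Fix $k$ so that both errors are below $\varepsilon/4$. Then take $Z_0$ sufficiently large.

(a) Use the structure of Lemma 1. By claim 1, the role bits give every signal its intended role. By claim 2 and (2), both judges pass.

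At *main*, the verdict has expected gain $\frac1{Z+1}>\frac1{2Z}$. The report bit with threshold $s$ has expected gain $-s+O(1/Z)$, so it equals $1$ exactly when $s<0$. Thus the non-free bits at *main* take fixed values. These values, with all free bits zero, define $c^*$. Claim 3 gives the probability bound.

(b) The offsets of the role bits fix a role assignment. Define a measure $\lambda$ on $T$ by drawing player 1's signal $t$ and then drawing from $p(\cdot\mid t)$ conditioned on role judge. Discard those $t$ that give this role probability zero.

For $j=1,\dots,m$, apply Lemma 4 to the restriction of $\lambda$ to the set where $\Phi_1,\dots,\Phi_{j-1}<\varepsilon$, obtaining $g_j,h_j$. Round these tags and encode them in the free bits. By (2), the signals that pass have $\lambda$-measure at most $(1-\varepsilon)^m$.

Player 1's verdict is $1$ only if she assigns probability more than $1/2$ to passing, conditional on role judge. By Markov's inequality, this has probability at most $2(1-\varepsilon)^m\le\eta$. ∎

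**Theorem 6.** *Fix a rational $\eta\in(0,1)$. From the presentation and $w$ one can compute an election with two voters and two equally likely states such that $V=1$ if $w$ survives and $V\le\eta$ if $w$ dies. Hence no algorithm distinguishes these two cases.*

*Proof.* The candidates are the answers whose free bits are all zero unless the role is pt. Let $c_0=c^*$. A voter who chooses $c$ while the other chooses $c'$ receives
$$\sum_{b\text{ not free}}c_b\,\gamma_b(\theta,c').$$
Every combination of non-free bits is available. So the equilibria are exactly the $0$-truthful profiles supported on candidates.

Suppose $w$ survives. The role of $c^*$ is $n/2$, so no other candidate has the same non-free bits. Lemma 5(a) gives $V\ge1-Z_0/Z$ for all large $Z$, so $V=1$.

Suppose $w$ dies, and fix any scheme. Take the threshold profile of Lemma 5(b) with zero offsets. Set the free bits to zero at signals whose role is not pt, which changes no gain. The result is an equilibrium in which voter 1 chooses $c_0$ with probability at most $\eta$. ∎

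The gains of the role bits depend only on $\theta$. Multiplying all other gains by a positive constant leaves the equilibria unchanged. Theorem 6 therefore holds with arbitrarily small externalities.

## 6 Private Signaling with Two Candidates

To obtain two candidates, we give each bit of the questionnaire to a separate voter. The sender can now inform these voters differently, so we add tests that force them to share their information.

**Theorem 7.** *Fix a rational $\eta\in(0,1)$. From the presentation and $w$ one can compute a simple-majority election with two candidates and two equally likely states such that:*

- *if $w$ survives, some finite scheme elects $c_0$ with probability $1$ in every equilibrium;*
- *if $w$ dies, every scheme has a pure equilibrium that elects $c_0$ with probability at most $\eta$.*

*Hence no algorithm distinguishes these two cases.*

*Proof.* Take the questionnaire of Lemma 5 with error $1/10$, and put $Z=10Z_0$ and $\tau=\frac1{2Z}$. In this proof, constants may depend on the questionnaire and on $\tau$. They do not depend on a small rational $\zeta\in(0,\tau]$, which we fix at the end.

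**Mapping.** Write $1$ for a vote for $c_0$ and $0$ for a vote for $c_1$. Each voter's utility is her vote times a *gain*, which depends on the state and on other votes.

There are $J$ blocks of voters, where $(1-\zeta^2)^J\le\eta/6$. Each block has two teams of *clerks*, and each team has one clerk per bit. For each *mode* listed below, the block also has a *switch* and an *inspector*.

Switches have gain $0$. A mode is *on* if its switch is the only switch of the block voting $1$. A clerk has the gain prescribed by the mode that is on. Her gain is $0$ if no mode is on or the mode prescribes nothing for her.

Let $\mathcal E_j$ be the event that all inspectors in the first $j$ blocks vote $1$. In block $j$, write $\mathcal E=\mathcal E_{j-1}$. Each mode has an *error event* and a *tolerance*.

1. For each clerk $v$, one mode gives $v$ the gain $\mathbf 1_{\mathcal E}-(1-\zeta)$. The error is that $v$ votes $0$. The tolerance is $\zeta$.
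2. Take distinct clerks $v,v'$ of one team, a third clerk $u$ of either team, a state $\theta_0$, and $s\in\zeta\mathbb Z\cap[0,1]$. Let $F$ be $\mathbf 1[\theta=\theta_0]$ times the vote of $u$. One mode gives $v$ the gain $F-s-\zeta$ and $v'$ the gain $s-F$. The error is that both vote $1$. The tolerance is $\zeta^2$.
3. For each vector of offsets in $\zeta\mathbb Z\cap[0,\tau/2]$, one mode gives each clerk of a non-free bit $b$ the gain $\gamma_b(\theta,\text{votes of the other team})-o_b$. The error is that team 1's verdict is $0$. The tolerance is $1/5$.

The inspector of a mode with tolerance $\kappa$ has gain
$$\kappa-\mathbf 1[\text{error, or not }\mathcal E]+\Lambda\cdot\mathbf 1[\text{the mode is not on}],$$
where $\Lambda$ is a sufficiently large constant multiple of $1/\zeta$. Finally, there are *followers* with gain $\mathbf 1_{\mathcal E_J}-1/2$. They are three times as many as all other voters together.

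**If $w$ survives.** Draw signals from the structure of Lemma 5(a). Give player $i$'s signal to every clerk of team $i$ in every block, and tell the other voters nothing. Fix an equilibrium, and suppose inductively that $\mathcal E_{j-1}$ has probability $1$.

Consider a mode of block $j$. If it fails to be on with probability at least $1/\Lambda$, its inspector has positive expected gain. Otherwise, since the switches are uninformed, each clerk's expected gain at each signal differs from the prescribed one by less than $\zeta/2$. We check the three kinds of mode.

- In the first kind, $v$ votes $1$.
- In the second kind, $v$ and $v'$ have the same signal, so their expected gains have negative sum. One of them surely votes $0$.
- In the third kind, the teams' votes form a $\tau$-truthful profile. The error has probability at most $1/10$.

In each case the inspector has positive expected gain. So $\mathcal E_j$ has probability $1$. By induction, all followers vote for $c_0$, and $c_0$ wins.

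**If $w$ dies.** Fix any scheme. We construct a pure equilibrium block by block, which is possible because no gain depends on a later block. In each block the switches turn on one mode, regardless of their signals. Clerks with no prescribed gain may vote as any function of their signals. The other clerks in order, and then the inspectors, vote $1$ exactly when their expected gain is positive.

Suppose the first $j-1$ blocks are fixed and $\Pr(\mathcal E)>0$. Let $\lambda$ be the law of the state and signals conditioned on $\mathcal E$.

*Claim.* For some mode, of tolerance $\kappa$, and some choice of the free votes, the error has $\lambda$-probability at least $3\kappa$.

The claim implies the theorem. At a signal where that mode's inspector votes $1$, the error has probability below $\kappa$ and $\mathcal E$ has probability above $4/5$. So the event that the error occurs and she votes $1$ has $\lambda$-probability at most $5\kappa/4$. She therefore votes $0$ with $\lambda$-probability at least $\kappa\ge\zeta^2$. It follows that $\Pr(\mathcal E_J)\le\eta/6$. Each follower then votes $1$ with probability at most $\eta/3$. Candidate $c_0$ needs more than a third of the followers, so by Markov's inequality it wins with probability at most $\eta$.

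To prove the claim, suppose that no mode of the first two kinds satisfies it. Let $\|\cdot\|$ be the norm of $L^1(\lambda)$, and let $\mathbb E_v$ be conditional expectation given $s_v$ under $\lambda$. All functions below are bounded by $O(1)$.

*Teammates agree.* By the first kind of mode, $\|\Pr(\text{not }\mathcal E\mid s_v)\|\le4\zeta$. So clerk $v$'s actual expectation of a function $F$ is within $O(\zeta)$ of $\mathbb E_vF$ in norm.

Now take $F$ as in the second kind of mode. If the expectation of $F$ held by $v$ exceeds that held by $v'$ by more than $2\zeta$, the error occurs for some $s$. There are $O(1/\zeta)$ values of $s$, and each error has probability below $3\zeta^2$. Exchanging $v$ and $v'$ as well, we obtain
$$\|\mathbb E_vF-\mathbb E_{v'}F\|=O(\zeta).\tag{3}$$
By linearity and integration over level sets, (3) holds for every function $F(\theta,s_u)$ and all teammates $v,v'\ne u$.

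For such $F$ and $v\ne u$, put $F_1=\mathbb E_vF$. Then
$$\|\mathbb E_{v'}F_1-F_1\|=O(\zeta)\quad\text{for every $v'$ in the team of $v$}.\tag{4}$$
For $v'\ne u$ this follows from (3). For $v'=u$, take a third teammate $v''$. Since $F_1$ is a function of $s_v$, (3) gives $\|\mathbb E_uF_1-\mathbb E_{v''}F_1\|=O(\zeta)$, and (4) already holds for $v''$.

*Each team acts as one player.* Fix two clerks $v_0,v_1$ of team $i$. Let $Y$ be the disjoint union of the team's signal sets. For a realization $\omega$ of the state and signals, let $\rho_\omega$ be the $\lambda$-law of $s_{v_0}$ given $s_{v_1}$. Let $\nu_\omega$ be $\rho_\omega$ plus a unit mass at the realized signal of each clerk of the team.

Let $F$ be a function of $(\theta,s_u)$ with $u\ne v_1$, and put $F_1=\mathbb E_{v_1}F$. By (4), $F_1$ is $O(\zeta)$-known, with $F'=\mathbb E_vF_1$ on $S_v$. Here the part $\rho_\omega$ of $\nu_\omega$ contributes $\|\mathbb E_{v_0}F_1-F_1\|$, because $F_1$ depends only on $s_{v_1}$. The case $u=v_0$ verifies the hypothesis of Lemma 3.

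We obtain labelings $\alpha_i,\beta_i$. Outside an event of probability $O(\zeta)$, every clerk $v$ of team $i$ has $\beta_i(s_v)=\alpha_i$. Moreover, for each such $v$ and every function $F(\theta,\alpha_{3-i})$,
$$\big\|\mathbb E_vF-\mathbb E_\lambda[F\mid\alpha_i]\big\|=O(\zeta^{1/6}).\tag{5}$$
To see this, replace $\alpha_{3-i}$ by $\beta_{3-i}(s_u)$ for a clerk $u$ of the other team, and replace $v$ by $v_1$ using (3). Part 2 of Lemma 3 makes $\mathbb E_{v_1}F$ close to $\mathbb E_\lambda[\mathbb E_{v_1}F\mid\alpha_i]$. Finally, conditioning on $\alpha_i$ and on $\beta_i(s_{v_1})$ differ by $O(\zeta)$ in norm, and the tower property applies to the latter.

*Running the questionnaire.* The $\lambda$-law of $(\theta,\alpha_1,\alpha_2)$ is a two-player structure. We build a threshold profile for it and a mode of the third kind together, one bit at a time. After the role bits, choose the free bits by Lemma 5(b). The clerk $v$ of a free bit in team $i$ votes the value chosen for the label $\beta_i(s_v)$. This matches the threshold profile except with probability $O(\zeta)$.

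Suppose all votes before a non-free bit $b$ match, except with probability $y$. By (5), the expected gain of its clerk in team $i$, before subtracting the offset, is within $z$ of $\Gamma_b(\alpha_i)$ in norm. Here $z$ is a constant multiple of $y+\zeta^{1/6}$.

Averaging over the grid of offsets gives an $o_b$ with
$$\lambda\{|\Gamma_b(\alpha_i)-o_b|\le\sqrt z\}=O(\sqrt z)\qquad(i=1,2).$$
With this offset, Markov's inequality shows that the votes for $b$ match except with probability $O(\sqrt z)$.

The number of bits does not depend on $\zeta$. So, for a small computable $\zeta$, all votes match except with probability $1/10$. By Lemma 5(b), team 1's verdict is then $0$ with $\lambda$-probability at least $4/5$. This exceeds three times the tolerance and proves the claim. ∎

## 7 Further Negative Results for Private Signaling

Theorems 6 and 7 rule out approximating $V$ within any constant factor, or within any additive constant below $1/2$. They also rule out an effective revelation principle.

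**Corollary 8.** *Fix a rational $\eta\in(0,1)$. There is no computable function $b$ such that every election $\mathcal I$ with $V=1$ has a scheme with at most $b(\mathcal I)$ signals per voter and $W(\phi)>\eta$. This holds for each of the classes in Theorems 6 and 7.*

*Proof.* For a given number of signals, the existence of a scheme with $W(\phi)>\eta$ is a first-order sentence over the real field. Such sentences are decidable (Tarski 1951). A computable $b$ would therefore decide whether $w$ survives. ∎

Next, allow uncountable signal spaces. Strategies are then measurable and must be optimal at almost every signal.

**Corollary 9.** *For every $\eta>0$ there is an election with two candidates and two states in which every countable scheme guarantees at most $\eta$, while a scheme with a continuum of signals has equilibria and elects $c_0$ with probability $1$ in all of them.*

*Proof.* Let $G=\langle a,b\mid a^{-1}b^2a=b^3\rangle$ and $w=[a^{-1}ba,b]$. This word is nontrivial in $G$ but trivial in every finite quotient (Baumslag and Solitar 1962). The election of Theorem 7 therefore has $V\le\eta$.

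Now repeat Lemma 1 with $H=G$ and the uniform product measure on $X=\{\pm1\}^G$. Each family of edges becomes a measure on $X$ or $X^2$. The maps $x\mapsto x^a$ and $(y,z)\mapsto yz$ preserve the product measure, so the formulas for the terms hold almost everywhere. Characters are indexed by finite subsets of $G$, and the series for $Qg$ converges absolutely.

The rest of Lemma 1, Lemma 5(a) and the first half of Theorem 7 use only that $w\ne1$ in $H$. So $c_0$ wins in every equilibrium. An equilibrium exists: all switches and clerks vote $0$, and all other voters vote $1$. ∎

## 8 Public Signaling

A scheme is *public* if all voters receive the same signal. Standard concavification shows that the phenomena above require private signals.

**Theorem 10.** *In every election, the guaranteed value of public signaling is an algebraic number that can be computed exactly. Restricting to $|\Theta|+1$ signals does not change it.*

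*Proof.* For a common posterior $q$, let $v(q)$ be the least winning probability over the Nash equilibria of the game with payoffs averaged under $q$. An equilibrium of a public scheme selects a Nash equilibrium separately after each signal. The guaranteed value is therefore the supremum of $\mathbb E\,v(q)$ over distributions of posteriors with mean $\mu$.

The graph of $v$ lies in an affine space of dimension $|\Theta|$. By Carathéodory's theorem, $|\Theta|+1$ posteriors suffice. The supremum is then defined by a first-order formula over the reals with rational coefficients, and quantifier elimination (Tarski 1951) computes it. ∎

## 9 Discussion and Future Research

Private signaling is a linear program when the sender selects the equilibrium. When she cannot, its value is uncomputable, even approximately. Any effective theory of information design under adversarial selection must therefore restrict the game or the signals. Restricting to two states together with two players, or with two actions, is not enough.

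Our elections are large and specially constructed, and they use exact indifference. We do not know whether the problem is decidable for generic utilities. Nor do we know whether it is decidable when each voter's utility depends on the others only through the identity of the winner. A third question is the computability of the value with uncountable signal spaces, which by Corollary 9 is a different quantity.

## Supplementary Material: Omitted Proofs

One might try to prove Lemma 3 by refining a partition repeatedly. The number of refinements is unbounded, however, and their errors accumulate. We avoid this by choosing a partition through the minimax theorem.

For a partition $\pi$, let $m_\pi(\omega)$ be the measure of the cell containing $\omega$. Two partitions are *$\gamma$-close* if they are induced by labelings that differ with probability at most $\gamma$. The symbol $\vee$ denotes common refinement.

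**Lemma 11.** *Let $\mathcal P$ be a nonempty family of partitions of a finite probability space with full support. Assign to each $\pi\in\mathcal P$ a refinement $\pi^+$. Suppose that $\pi_1^+\vee\pi_2$ is $\gamma$-close to a member of $\mathcal P$ for all $\pi_1,\pi_2\in\mathcal P$. Then some $\pi\in\mathcal P$ satisfies*
$$\mathbb E\big[1-m_{\pi^+}/m_\pi\big]\le25\gamma^{1/3}.$$

*Proof.* Let $h(s,t)=s/(s+t)$ and $P(\pi,\pi')=\mathbb E\,h(m_\pi,m_{\pi'})$. Then $P(\pi,\pi')+P(\pi',\pi)=1$. By the minimax theorem, there is a distribution on $\mathcal P$ with $\mathbb E_\pi P(\pi,\pi')\le1/2$ for every $\pi'\in\mathcal P$.

Replacing $\pi'$ by a $\gamma$-close partition changes $P(\pi,\pi')$ by at most $3\gamma$. Indeed, the points whose label changes contribute at most $\gamma$. For the other points, use
$$|h(s,t)-h(s,t')|\le\frac{|t-t'|}{\max\{t,t'\}}.$$
Each label then contributes at most the change in its measure, and these changes sum to at most $2\gamma$.

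Draw $\pi_1,\pi_2,\pi_3$ independently from the minimax distribution. Write $m_i=m_{\pi_i}$ and $t=\min\{m_{\pi_1^+},m_2\}$. The cell of $\pi_1^+\vee\pi_2$ has measure at most $t$, so $\mathbb E\,h(m_3,t)\le1/2+3\gamma$. By symmetry, $\mathbb E\,h(m_3,m_1)=1/2$. Subtracting gives
$$\mathbb E\,\frac{m_3(m_1-t)}{(m_3+t)(m_3+m_1)}\le3\gamma .$$

The integrand is nonnegative. On the event $m_2\le m_3\le m_1$ it is at least $z/4$, where $z=1-m_{\pi_1^+}/m_1$. Given $(\omega,\pi_1)$, this event has probability at least $q^2/2$, where $q=\Pr(m_2\le m_1\mid\omega,\pi_1)$. Hence $\mathbb E[zq^2]\le24\gamma$.

For fixed $\omega$, the number $q$ is the distribution function of $m_1$ evaluated at $m_1$. So $\Pr(q\le s)\le s$ for every $s>0$, and
$$\mathbb Ez\le s+24\gamma/s^2.$$
Take $s=\gamma^{1/3}$, and choose $\pi_1$ with conditional mean of $z$ at most the average. ∎

*Proof of Lemma 3.* We may assume that $\Omega$ is finite with full support. Otherwise, condition on a finite subset of measure at least $1-\delta$, which at most doubles $\delta$, and give the remaining points a fresh label. This adds $O(\delta)$ to both conclusions.

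Call a pair of labelings $(\alpha,\beta)$ a *coloring*, and call $\mathbb E_\omega\nu_\omega\{\beta\ne\alpha(\omega)\}$ its *defect*. Put $\delta_1=(8+16B)\delta$.

**Repair.** We show that a coloring of defect $\Delta$ can be replaced by one of defect at most $\delta_1$, changing $\alpha$ with probability at most $16(\Delta+\delta)$. The new defect does not depend on $\Delta$.

Merge the labels not used by $\alpha$, so that only finitely many labels remain. Draw an independent uniform sign $\xi_c$ for each label $c$, and let $g_\xi(y)=\xi_{\beta(y)}$. Let $F'_\xi$ witness that $\rho_\omega(g_\xi)$ is $\delta$-known. Define
$$
\begin{aligned}
a_c(\omega)&=\mathbb E_\xi[\xi_c\,\rho_\omega(g_\xi)]=\rho_\omega\{\beta=c\},\\
b_c(y)&=\mathbb E_\xi[\xi_cF'_\xi(y)],\\
e(\omega,y)&=\mathbb E_\xi|F'_\xi(y)-\rho_\omega(g_\xi)|.
\end{aligned}
$$
Then $|a_c(\omega)-b_c(y)|\le e(\omega,y)$ for all $c$, and $\mathbb E_\omega\nu_\omega(e(\omega,\cdot))\le\delta$.

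Draw $s$ uniformly from $[3/4,7/8]$. Let $\alpha'(\omega)$ be the least $c$ with $a_c(\omega)>s$, and let $\beta'(y)$ be the least $c$ with $b_c(y)>s$. Use one new label whenever there is no such $c$.

Call $\omega$ *regular* if $|1-\rho_\omega(Y)|\le1/16$. The irregular points have measure at most $16\delta$. At a regular $\omega$, at most one label has $a_c>5/8$. If $e(\omega,y)\le1/8$, no other label has $a_c$ or $b_c$ above $s$. In that case $\alpha'(\omega)\ne\beta'(y)$ requires $s$ to lie between $a_c(\omega)$ and $b_c(y)$ for that one label. Therefore
$$\Pr_s\big(\alpha'(\omega)\ne\beta'(y)\big)\le8e(\omega,y),$$
and this bound is trivial when $e(\omega,y)>1/8$. So some $s$ gives defect at most $8\delta+16B\delta=\delta_1$.

If $\omega$ is regular and $\rho_\omega\{\beta\ne\alpha(\omega)\}<1/16$, then $a_{\alpha(\omega)}(\omega)>7/8$, so $\alpha'(\omega)=\alpha(\omega)$. Since $\rho_\omega\le\nu_\omega$, Markov's inequality bounds the measure of the remaining points by $16(\Delta+\delta)$.

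**Choice of the partition.** Let $\mathcal P$ consist of the partitions of $\Omega$ induced by colorings of defect at most $\delta_1$. It contains the trivial partition. For each $\pi\in\mathcal P$, choose a $\delta$-known $F_\pi$ for which $\mathbb E|F_\pi-\mathbb E[F_\pi\mid\pi]|$ is at least half of the supremum over all $\delta$-known functions. Let $F'_\pi$ be its witness.

For a uniform $s\in[0,1]$, the coloring
$$\Big(\big\lfloor F_\pi/\sqrt\delta+s\big\rfloor,\ \big\lfloor F'_\pi/\sqrt\delta+s\big\rfloor\Big)$$
has expected defect at most $\sqrt\delta$. Fix an $s$ meeting this bound, and let $\pi^+$ be $\pi$ refined by the first labeling.

Combining labels into tuples shows that $\pi_1^+\vee\pi_2$ comes from a coloring of defect at most $2\delta_1+\sqrt\delta$. By the repair step, it is $O(\sqrt\delta)$-close to a member of $\mathcal P$. Lemma 11 now gives $\pi\in\mathcal P$ with
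$$\mathbb E[1-m_{\pi^+}/m_\pi]=O(\delta^{1/6}).$$

Draw $\omega$, and draw $\omega'$ independently from the $\pi$-cell of $\omega$. The last expectation is the probability that they lie in different cells of $\pi^+$. On each cell of $\pi^+$, the function $F_\pi$ varies by at most $\sqrt\delta$. Hence
$$\mathbb E\big|F_\pi-\mathbb E[F_\pi\mid\pi]\big|\le\mathbb E|F_\pi(\omega)-F_\pi(\omega')|=O(\delta^{1/6}).$$
By the choice of $F_\pi$, conclusion 2 holds for every $\delta$-known function. A coloring of defect at most $\delta_1$ that induces $\pi$ gives conclusion 1. ∎
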